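\documentclass[twocolumn,a4paper,10pt,aps,pra,floatfix]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle #1\right|}
\newcommand{\ketbra}[2]{\ket{#1}\!\!\bra{#2}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\e}{\mathrm{e}}

\begin{document}
\title{Macroscopic entanglement depth from the interference of a single
  spin excitation with an atomic ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that the interference of a single spin excitation with $N$
  polarized atoms certifies the entanglement of a finite fraction of
  the ensemble, even when the Wigner function is positive. For an
  excitation present with probability $p$, two moments of the
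  collective spin imply an entanglement depth of at least $pN$, and no
  criterion based on the collective mode can give more. Our
  inequalities are explicit and hold for every $N$, with no
  restriction to symmetric or weakly excited states. Applied to
  published data on a solid-state memory, they raise the inferred
  depth from $1.6\times10^7$ to $8\times10^7$ atoms. More generally,
  we prove that the marginal distributions of a polarized ensemble
  require a depth proportional to $N$ if and only if they are quantum
  non-Gaussian.
\end{abstract}

\maketitle

\section{Introduction}

Single excitations shared by many atoms are a basic resource of
atom-light interfaces~\cite{Hammerer2010}. Christensen \emph{et
  al.}~\cite{Christensen2014} detected such an excitation inside an
ensemble of about $10^5$ atoms, through a $24\%$ increase in the
variance of a quantum nondemolition (QND) spin measurement. As they
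noted, a larger variance can also have a classical origin. It does not
reveal how many atoms are mutually entangled, a number known as the
entanglement depth~\cite{Sorensen2001}.

Two approaches have since gone further. The first bounds the depth
from populations of symmetric Dicke states~\cite{Haas2014}. It gave
$2910$ of $3100$ atoms for a heralded state with a negative Wigner
function~\cite{McConnell2015}. Numerically optimized bounds extend it
to low excitation probability~\cite{Frowis2017}, and photon statistics
have been used to infer entanglement among hundreds of
ensembles~\cite{Zarkeshian2017} and millions or billions of
atoms~\cite{Frowis2017,Li2020}. However, a homodyne or retrieval
measurement sees only one collective mode. Its populations equal Dicke
populations if all other spin waves are empty, which that measurement
does not test. The second approach uses the collective mode alone, and
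infers entanglement between oscillators from Wigner
negativity~\cite{Zaw2025} or partial
transposition~\cite{Frigerio2026}. It cannot detect a single
excitation that is present with probability $p\le1/2$. An extension to
entanglement depth is named as an open direction in~\cite{Zaw2025}.

Here, we derive depth criteria which use only the collective mode and
which are optimal for a mixture of zero and one excitations at every
$p$. We also determine which states of this mode certify a macroscopic
depth. They are exactly the quantum non-Gaussian
states~\cite{Filip2011}, those that cannot be approximated by mixtures
of Gaussian states. The work is theoretical, and all experimental
numbers are taken from the literature.

\section{Theory}

We consider $N$ pseudo-spin-$1/2$ atoms and the collective operator
\begin{align}
  \hat A=\sum_{l=1}^N g_l\ketbra{\uparrow}{\downarrow}^{(l)},\qquad
  \sum_l g_l^2=1,
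\end{align}
with couplings $g_l>0$. The protocol of~\cite{Christensen2014} starts
from $\ket{\Psi_0}=\ket{\uparrow\ldots\uparrow}$ and heralds
$\ket{\Psi_1}=\hat A^\dagger\ket{\Psi_0}$. A $\pi/2$ pulse of phase
$\theta$ followed by the QND probe measures
\begin{align}
  \hat X_\theta=\e^{-i\theta}\hat A+\e^{i\theta}\hat A^\dagger .
\end{align}
For uniform coupling, $g_l=1/\sqrt N$, this is the population
difference divided by $\sqrt N$. We will use
\begin{align}
  n=\av{\hat A^\dagger\hat A},\quad
  G=\av{\hat A^{\dagger2}\hat A^2},\quad g^{(2)}=G/n^2,
\end{align}
and the fraction of flipped atoms,
$\epsilon=\sum_lg_l^2\av{\ketbra{\downarrow}{\downarrow}^{(l)}}$.

A state has depth at most $k$ if it is a mixture of pure states, each
of which factorizes into blocks of at most $k$ atoms. The partition
may differ between the terms of the mixture. The weight $w_i$ of block
$i$ is the sum of $g_l^2$ over its atoms. Throughout, $f\le1$ denotes
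any upper bound on all block weights. One may take the sum of the $k$
largest $g_l^2$, so that $f=k/N$ for uniform coupling.

The collective mode is usually introduced through the
Holstein-Primakoff approximation~\cite{Holstein1940}. We define it
exactly instead. Identify $\ket{\uparrow}$ and $\ket{\downarrow}$ of
atom $l$ with the Fock states $\ket0$ and $\ket1$ of an oscillator
$\hat d_l$. This local embedding preserves the block structure. The
operator $\hat a=\sum_lg_l\hat d_l$ obeys $[\hat a,\hat a^\dagger]=1$
and acts on atomic states as $\hat A$ does. Hence $\hat a$ and
$\hat A$ have the same normally ordered moments, including $n$ and
$G$. We call the reduced state $\hat\rho_c$ of the mode $\hat a$ the
collective state. Its characteristic function is
$\chi_{\rho_c}(\xi,\theta)=\av{\e^{i\xi\hat x_\theta}}$, where
$\hat x_\theta=\e^{-i\theta}\hat a+\e^{i\theta}\hat a^\dagger$. For
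every atomic state (Appendix~\ref{app:mode}),
\begin{align}
  \bigl|\av{\e^{i\xi\hat X_\theta}}-\chi_{\rho_c}(\xi,\theta)\bigr|
  \le\epsilon\,\xi^2+\tfrac13|\xi|^3\max_lg_l .\label{eq:bridge}
\end{align}
The marginals of a large polarized ensemble are therefore those of
$\hat\rho_c$. This requires a small \emph{fraction} of flipped atoms,
while their number may be large.

Our results are three statements, each valid for all $N$ and for all
states with block weights at most $f$.

(i)~There is a mixture $\hat\sigma$ of Gaussian states such that, for
all $\xi$ and $\theta$ (Appendix~\ref{app:gauss}),
\begin{align}
  \bigl|\av{\e^{i\xi\hat X_\theta}}-\chi_\sigma(\xi,\theta)\bigr|
  \le\epsilon\,\xi^2+f^{1/5}\bigl(\xi^2+12|\xi|^3\bigr).
  \label{eq:gauss}
\end{align}

(ii)~The two moments obey (Appendix~\ref{app:blocks})
\begin{align}
  G\ge\frac{2n^3\,(n-f)}{1+4n+12n^2}.\label{eq:closed}
\end{align}
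For uniform coupling this gives the depth directly:
\begin{align}
  \frac kN\ge n-\frac{1+4n+12n^2}{2n}\,g^{(2)}.\label{eq:depth}
\end{align}

(iii)~Let $q(x)=2x(2x-f)(x-f)$. For any $n_0\ge f$ and $0\le\tau\le1$,
with $\lambda=\tau q'(n_0)$ (Appendix~\ref{app:blocks}),
\begin{align}
  G\ge\tau q(n_0)+\lambda(n-n_0)-\frac{\lambda^2}{4}
  -\frac{(2\lambda+\tau f)^2}{8}.\label{eq:linear}
\end{align}
This family tolerates a larger $G$ than Eq.~\eqref{eq:closed} when
$f\ll n\ll1$.

Statement (i) leads to a complete classification. Let $\hat\rho$ be a
single-mode state, and consider sequences of uniformly coupled
ensembles with $N\to\infty$ and $\epsilon\to0$ whose marginals
converge to those of $\hat\rho$. If $\hat\rho$ lies outside the
trace-norm closure of the Gaussian mixtures, there is a constant
$f_0(\hat\rho)>0$ such that every such sequence has
\begin{align}
  \liminf_{N\to\infty}k/N\ge f_0(\hat\rho).\label{eq:extensive}
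\end{align}
If $\hat\rho$ lies inside the closure, some such sequence has
$k/N\to0$ (Appendix~\ref{app:gauss}). Every witness of quantum
non-Gaussianity is thus also a witness of macroscopic depth. This
includes Wigner negativity of any magnitude.

\section{Measurement}

The criteria (ii) and (iii) do not require single-atom resolution. We
assume uniform coupling in this section. Let $M_2$ and $M_4$ be the
second and fourth moments of $\hat X_\theta$, averaged over
$\theta=0,\pi/3,2\pi/3$. Without the $\pi/2$ pulse, the same probe
measures the polarization $\hat Z=(N_\uparrow-N_\downarrow)/N$, with
mean $Z$ and standard deviation $\Delta Z$. For every state
(Appendix~\ref{app:moments}),
\begin{align}
  2n&=M_2-Z,\label{eq:nmeas}\\
  6G&\le M_4-6ZM_2+3Z^2\nonumber\\
  &\quad+12\,\Delta Z\sqrt{G+n}+2/N.\label{eq:Gmeas}
\end{align}
The second relation is a quadratic inequality in $\sqrt{G+n}$ and
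yields an upper bound on $G$. Independent Gaussian readout noise of
known variance $v$ is removed exactly by inserting the noisy moments
and replacing $Z$ with $Z+v$.

Alternatively, the excitation can be retrieved as light. In the linear
regime the output mode is a superposition of $\hat a$ and a vacuum
mode. The vacuum mode can be split into empty blocks of arbitrarily
small weight, and our proofs hold for arbitrary oscillator blocks with
a bounded number of excitations. Equations~\eqref{eq:closed}
and~\eqref{eq:linear} therefore apply to the photon number and
$g^{(2)}$ of the retrieved light, with no correction for loss.

\section{Analysis}

We first consider the model of the heralded state used
in~\cite{Christensen2014},
\begin{align}
  \hat\rho_p=p\ketbra{\Psi_1}{\Psi_1}+(1-p)\ketbra{\Psi_0}{\Psi_0}.
\end{align}
It has $n=p$ and $G=0$. By Eq.~\eqref{eq:depth}, every state with
these two moments has depth
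\begin{align}
  k\ge\lceil pN\rceil .\label{eq:pN}
\end{align}

This value cannot be improved. Choose $k=\lceil pN\rceil$ atoms. With
probability $pN/k$, let them share one excitation symmetrically, and
otherwise leave them in $\ket{\uparrow}$. All other atoms stay in
$\ket{\uparrow}$. This state has depth at most $k$, and its collective
state is $p\ketbra11+(1-p)\ketbra00$, exactly as for $\hat\rho_p$.
Complete tomography of the collective mode thus certifies no more than
our two moments do. Since $\epsilon\le1/N$ for both states,
Eq.~\eqref{eq:bridge} shows that their marginals also agree for large
$N$.

The same example locates the limits of the earlier approaches. For
$p\le1/2$ the $k$ atoms fit on the larger side of any given
bipartition. No test of this mode can then establish entanglement
across that cut, although Eq.~\eqref{eq:pN} still applies. For
$p\approx2/3$, the value reconstructed in~\cite{McConnell2015}, a
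depth of about $2N/3$ reproduces the marginals and the contrast of
$\hat\rho_p$. A larger inferred depth relies on identifying the mode
populations with Dicke populations.

We next consider the tolerance to multiple excitations. With $\tau=1$,
$n_0=n$ and $f\to0$, the right-hand side of Eq.~\eqref{eq:linear}
tends to $4n^3-108n^4$. A depth proportional to $N$ is therefore
certified whenever
\begin{align}
  g^{(2)}<4n\,(1-27n).\label{eq:threshold}
\end{align}
The leading term is optimal. A pure displaced squeezed state with
$\av{\hat a}=\alpha$ and $\av{\hat a^2}=0$ has $n=|\alpha|^2+\nu$,
where $\nu(\nu+1)=|\alpha|^4$, and $G=4|\alpha|^2\nu+2\nu^2\le4n^3$.
Such Gaussian antibunching is well
known~\cite{Lemonde2014,Racz2025,Hotter2025}, and its moments can be
approached with $k/N\to0$ (Appendix~\ref{app:gauss}).

\begin{table*}
  \caption{\label{tab:data}Depth inferred from the data
    of~\cite{Frowis2017}, with $N=4.0\times10^{10}$. The column $B$ is
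    the right-hand side of Eq.~\eqref{eq:linear} at the listed $f$,
    $n_0$ and $\tau$. In each row $G<B$, so the depth exceeds $fN$.
    The last row repeats the first with both $n$ and $g^{(2)}$ moved
    by one quoted uncertainty in the unfavorable direction.}
  \begin{ruledtabular}
    \begin{tabular}{lccccccccc}
      Stage&$n$&$g^{(2)}$&$f$&$n_0$&$\tau$&$G$&$B$&$fN$&
      Ref.~\cite{Frowis2017}\\ \hline
      After re-emission&0.013&0.020&0.0021&0.0105&1&
      $3.38\times10^{-6}$&$3.48\times10^{-6}$&
      $8.4\times10^7$&$1.64\times10^7$\\
      Before re-emission&0.016&0.020&0.0031&0.0125&1&
      $5.12\times10^{-6}$&$5.20\times10^{-6}$&
      $1.24\times10^8$&$2.46\times10^7$\\
      After absorption&0.16&0.020&0.087&0.12&0.3&
      $5.12\times10^{-4}$&$5.20\times10^{-4}$&
      $3.48\times10^9$&$3.23\times10^9$\\
      First row, shifted&0.011&0.023&0.0012&0.009&1&
      $2.78\times10^{-6}$&$2.83\times10^{-6}$&
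      $4.8\times10^7$&
    \end{tabular}
  \end{ruledtabular}
\end{table*}

To compare with the low-efficiency criterion of Fr\"owis \emph{et
  al.}~\cite{Frowis2017}, we insert their data into
Eq.~\eqref{eq:linear}. They report $g^{(2)}=0.020(3)$ and a
re-emission probability of $0.013(2)$, which equals $n$ to the quoted
accuracy. We adopt their effective atom number, their loss
calibrations and their linear model of the retrieval. We also take the
measured autocorrelation to be $G/n^2$, as is appropriate for
unsaturated detectors. We do not need their assumption that
nonsymmetric states contribute negligibly.

The results, obtained by direct substitution, are listed in
Table~\ref{tab:data}. Their main value of $1.64\times10^7$ atoms rises
by a factor of five. At $n=0.16$ the gain is below $10\%$. The
improvement at small $n$ has a simple origin. Weakly squeezed blocks
can cancel the two-excitation amplitude, and so mimic a small
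two-excitation population. They then leave a three-excitation
component, which $G$ registers. For the raw detection probability,
$n=0.0023$, we obtain no bound, because Gaussian mixtures reproduce
these moments. The entries of the table are not confidence limits.

For the QND experiment~\cite{Christensen2014}, with an effective
$p\approx0.10$ and $N\approx2\times10^5$, the model $\hat\rho_p$
corresponds to a depth of $2\times10^4$. We do not claim this depth
for the recorded data. The fourth moment was not reported, and $23\%$
of the atoms scattered a photon, which contributes to $G$. A direct
test also needs many samples. For $\hat\rho_p$ at large $N$ with
noiseless readout, the estimator $(X^4-6X^2+3)/6$ of $G$ has variance
$2(1+8p)/3$ per shot. At $p=1/2$, a standard error of $0.005$ takes
about $1.3\times10^5$ heralds, and $G\le0.005$ implies $k\ge0.38N$.

\section{Conclusion}

We have shown that the second and fourth moments of the interference
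signal, together with the spin polarization, bound the number of
entangled atoms. For a single excitation of probability $p$ the bound
is $\lceil pN\rceil$, the best that the collective mode allows. At low
efficiency the tolerated $g^{(2)}$ is optimal to leading order. For
arbitrary collective states, macroscopic depth is certified precisely
by quantum non-Gaussianity. Two quantitative questions remain open.
Our inequalities are not the exact boundary for $G>0$. The exponent
$1/5$ in Eq.~\eqref{eq:gauss} suffices for the classification but is
too weak for numerical estimates at present atom numbers. A sharper
version would give practical depth criteria for Schr\"odinger's cat
states and other non-Gaussian states of atomic memories.

\appendix

\section{Collective mode}\label{app:mode}

It suffices to prove Eq.~\eqref{eq:bridge} for $\theta=0$. Put
$u=g_l\xi$. The operator $\e^{i\xi\hat X_0}$ is the tensor product of
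$U_l=\e^{iu\sigma_x}$. The restriction of $\e^{i\xi\hat x_0}$ to
atomic states is the tensor product of the contractions
\begin{align}
  K_l=\e^{-u^2/2}\bigl(1+iu\sigma_x-u^2P_l\bigr),
\end{align}
where $P_l=\ketbra{\downarrow}{\downarrow}^{(l)}$. The function
$F(u)=(1+iu)\e^{-iu-u^2/2}$ has $F(0)=1$ and $|F'(u)|\le u^2$. Hence
\begin{align}
  U_l-K_l=u^2\e^{-u^2/2}P_l+R_l,\qquad\|R_l\|\le|u|^3/3 .
\end{align}
We replace $U_l$ by $K_l$ one atom at a time. The factors on the other
atoms have norm at most one and commute with $P_l$, so each step
changes the expectation value by at most $u^2\av{P_l}+|u|^3/3$.
Summing over $l$ gives Eq.~\eqref{eq:bridge}.

Below we write $\hat a=\sum_i\sqrt{w_i}\,\hat a_i$, where $\hat a_i$
is the normalized mode of block $i$ and $\sum_iw_i=1$. Atomic states
contain at most $N$ excitations, so all their moments are finite.

\section{Gaussian mixtures}\label{app:gauss}

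\subsection{Uniform approximation}

The quantum central limit theorem~\cite{Cushen1971} concerns identical
inputs with finite variance. Here the blocks are arbitrary, as in
Kolmogorov's uniform limit theorems for classical
sums~\cite{Kolmogorov1956}, where the exponent $1/5$ also appears. We
localize each block in phase space by a fictitious weak measurement.
By convexity it suffices to treat product states, for which
$\chi_{\rho_c}(\xi)=\prod_i\chi_i(\sqrt{w_i}\,\xi)$. We suppress
$\theta$.

Let $\hat v_1,\hat v_2$ be vacuum modes and $0<\eta<1$. Send
$\hat a_i$ through a beam splitter and heterodyne the reflected beam.
The transmitted mode and the measured operator are
\begin{align}
  \hat a_T&=\sqrt\eta\,\hat a_i+\sqrt{1-\eta}\,\hat v_1,\\
  \hat\zeta&=\sqrt{1-\eta}\,\hat a_i-\sqrt\eta\,\hat v_1
  +\hat v_2^\dagger .
\end{align}
The operator $\hat\zeta$ is normal and commutes with $\hat a_T$ and
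$\hat a_T^\dagger$. The input cancels in the combination
\begin{align}
  \hat a_T-\sqrt{\frac{\eta}{1-\eta}}\,\hat\zeta
  =\frac{\hat v_1-\sqrt\eta\,\hat v_2^\dagger}{\sqrt{1-\eta}} .
\end{align}
Every quadrature $W$ of this combination is thus a centered Gaussian
variable of variance $s^2=(1+\eta)/(1-\eta)$, whatever the state of
the block.

Let $\hat\rho_\zeta$ be the state of $\hat a_T$ given the outcome
$\zeta$. For fixed $\zeta$, $W$ is a quadrature of $\hat a_T$ shifted
by a constant, and the average of $\av{|W|^3}_{\rho_\zeta}$ over
outcomes is $\sqrt{8/\pi}\,s^3$. Let $\hat\sigma_\zeta$ be the
Gaussian state with the same first and second moments as
$\hat\rho_\zeta$. A Gaussian variable of any mean obeys
$\av{W^4}\le3\av{W^2}^2$, so
\begin{align}
  \av{|W|^3}_{\sigma_\zeta}\le\sqrt3\,\av{W^2}_{\rho_\zeta}^{3/2}
  \le\sqrt3\,\av{|W|^3}_{\rho_\zeta}.
\end{align}
Expanding $\e^{i\xi W}$ to second order shows that the characteristic
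functions of the two states differ by at most
$(1+\sqrt3)|\xi|^3\av{|W|^3}_{\rho_\zeta}/6$. The average of
$\hat\sigma_\zeta$ over outcomes is therefore a Gaussian mixture
$\hat\sigma_i$ with
\begin{align}
  \bigl|\chi_i(\sqrt\eta\,\xi)\,\e^{-(1-\eta)\xi^2/2}
  -\chi_{\sigma_i}(\xi)\bigr|\le0.73\,s^3|\xi|^3 .
\end{align}

We evaluate this at $\sqrt{w_i}\,\xi$ and take the product over
blocks. The errors add, and $\sum_iw_i^{3/2}\le\sqrt f$. The product
$\prod_i\chi_{\sigma_i}(\sqrt{w_i}\,\xi)$ again describes a Gaussian
mixture. So does its image under an amplifier of gain
$1/\eta=1+\kappa$, which maps $\chi(\xi)$ to
$\chi(\xi/\sqrt\eta)\,\e^{-\kappa\xi^2/2}$. Calling this image
$\hat\sigma$, we obtain
\begin{align}
  \bigl|\chi_{\rho_c}(\xi)\,\e^{-\kappa\xi^2}-\chi_\sigma(\xi)\bigr|
  \le0.73\,(s^2/\eta)^{3/2}\sqrt f\,|\xi|^3 .
\end{align}
For $\kappa\le1$ we have
$s^2/\eta=(1+\kappa)(2+\kappa)/\kappa\le6/\kappa$. The choice
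$\kappa=f^{1/5}$ gives
\begin{align}
  |\chi_{\rho_c}(\xi)-\chi_\sigma(\xi)|
  \le f^{1/5}\bigl(\xi^2+11|\xi|^3\bigr).
\end{align}
The state $\hat\sigma$ depends on neither $\xi$ nor $\theta$. Adding
Eq.~\eqref{eq:bridge}, with $g_l\le\sqrt f$, proves
Eq.~\eqref{eq:gauss}.

\subsection{Classification}

Suppose that Eq.~\eqref{eq:extensive} fails for every $f_0>0$. Each
Fock-basis matrix element of a state is an integral of its
characteristic function against a polynomial times a Gaussian.
Equation~\eqref{eq:gauss} and dominated convergence then provide a
sequence of Gaussian mixtures whose matrix elements all converge to
those of $\hat\rho$. Since the limit is a normalized state, the
convergence holds in trace norm~\cite{DellAntonio1967}. Thus
$\hat\rho$ lies in the closure of the Gaussian mixtures.

For the converse, take a pure Gaussian state of mean $\alpha$. It is
the balanced combination of $M$ independent modes, each in the
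Gaussian state with the same covariance and mean $\alpha/\sqrt M$.
Truncate the latter state at $L$ excitations and normalize it. Prepare
it in each of $M$ blocks of $k=\lfloor N/M\rfloor$ atoms, replacing
$\ket j$ by the symmetric Dicke state with $j$ flips. Any remaining
atoms stay in $\ket{\uparrow}$. The squared overlap of this Dicke
state with the Fock state $\ket j$ of the block mode is
$\prod_{i<j}(1-i/k)$, which tends to one.

As $N\to\infty$ and then $L\to\infty$, the collective state and its
moments converge to the target, with $\epsilon\le ML/N$ and
$k/N\le1/M$. Finite mixtures of pure Gaussian states are dense in the
closure. A diagonal sequence with $M\to\infty$, together with
Eq.~\eqref{eq:bridge}, completes the proof.

\section{Multiple excitations}\label{app:blocks}

\subsection{Block decomposition}

Consider a pure product state $\Psi=\bigotimes_i\psi_i$. Put
$\alpha=\av{\hat a}$ and $\hat b_i=\sqrt{w_i}(\hat a_i-\av{\hat a_i})$,
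so that $\hat a=\alpha+\sum_i\hat b_i$ and
$[\hat b_i,\hat b_i^\dagger]=w_i$. Define
\begin{align}
  \nu_i=\av{\hat b_i^\dagger\hat b_i},\qquad m_i=\av{\hat b_i^2},
\end{align}
and label the blocks so that $\nu_1$ is the largest. We write $\nu,m$
for the sums over all blocks and $\nu',m'$ for the sums over $i>1$.
Then $n=|\alpha|^2+\nu$, and the Cauchy-Schwarz inequality gives
\begin{gather}
  |m_i|^2\le\nu_i(\nu_i+w_i),\label{eq:csi}\\
  |m|^2\le\nu(\nu+1),\qquad|m'|^2\le\nu'(\nu'+1).\label{eq:cs}
\end{gather}

With $\hat c=\alpha+\hat b_1$ we have
\begin{align}
  \hat a^2={}&(\hat c^2+m')
  +\sum_{j>1}\bigl(2\alpha\hat b_j+\hat b_j^2-m_j\bigr)\nonumber\\
  &+2\sum_{i<j}\hat b_i\hat b_j .
\end{align}
Acting on $\Psi$, the first term changes only block~1. Each term of
the first sum makes exactly one block $j>1$ orthogonal to its initial
state, and each term of the second sum does so for exactly two blocks.
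All these vectors are mutually orthogonal, as in Hoeffding's
decomposition~\cite{Hoeffding1948}. Therefore
\begin{align}
  G=y^2+\sum_{j>1}V_j+C,\label{eq:split}
\end{align}
where
\begin{align}
  y&=\|(\hat c^2+m')\psi_1\|,\\
  V_j&=\|(2\alpha\hat b_j+\hat b_j^2-m_j)\psi_j\|^2,\\
  C&=4\sum_{i<j}\nu_i\nu_j=2\sum_i\nu_i(\nu-\nu_i).
\end{align}
The two forms of $C$, with $\nu-\nu_i\ge\nu'$, give
\begin{align}
  C\ge4\nu_1\nu',\qquad C\ge2\nu\nu'.\label{eq:C}
\end{align}

Let $n_1=\av{\hat c^\dagger\hat c}=n-\nu'$. Since
$\|\hat c^2\psi_1\|^2=\av{(\hat c^\dagger\hat c)^2}-w_1n_1$, the
triangle inequality yields
\begin{align}
  n_1(n_1-f)\le(y+|m'|)^2.\label{eq:y1}
\end{align}
In addition, $y\ge|\av{\hat c^2}+m'|=|\alpha^2+m|$, so
\begin{align}
  n-y\le\nu+|m|.\label{eq:y2}
\end{align}

\subsection{Closed-form bound}

Equation~\eqref{eq:closed} is trivial for $n\le f$. Let $n>f$ and
$r=\sqrt{n(n-f)}$. If $y\ge r$, then $G\ge r^2$, which is stronger
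than Eq.~\eqref{eq:closed}. We may thus assume $y<r$.

Equations~\eqref{eq:cs} and~\eqref{eq:y2} give
$n-y\le\nu+\sqrt{\nu(\nu+1)}$. Solving for $\nu$,
\begin{align}
  \nu\ge\frac{(n-y)^2}{1+2(n-y)}\ge\frac{(n-y)^2}{1+2n}.
\end{align}
Inserting $n_1=n-\nu'$ and Eq.~\eqref{eq:cs} into Eq.~\eqref{eq:y1}
gives
\begin{align}
  r^2\le y^2+2y|m'|+(1+2n)\nu'.
\end{align}
Since $|m'|^2\le(1+2n)\nu'$, it follows that
$\nu'\ge(r-y)^2/(1+2n)$. Combining the two bounds,
\begin{align}
  (1+2n)\sqrt{\nu\nu'}\ge(n-y)(r-y)\ge nr-2ny .
\end{align}
The Cauchy-Schwarz inequality now gives
\begin{align}
  n^2r^2\le\bigl(y^2+2\nu\nu'\bigr)
  \bigl[4n^2+\tfrac12(1+2n)^2\bigr].
\end{align}
By Eqs.~\eqref{eq:split} and~\eqref{eq:C} the first factor is at most
$G$. This proves Eq.~\eqref{eq:closed} for pure product states.

The function $h(n)=n^3/(1+4n+12n^2)$ is nonnegative and increasing for
$n\ge0$. It is also convex:
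\begin{align}
  h''(n)=\frac{6n+24n^2+8n^3}{(1+4n+12n^2)^3}.
\end{align}
Hence $2h(n)\max(n-f,0)$ is convex. As $n$ and $G$ are linear in the
state, Jensen's inequality extends the bound to mixtures.

\subsection{Cost of squeezing}

To prove Eq.~\eqref{eq:linear} we need a lower bound on $V_j$. Fix
$j>1$, and rotate the phases of $\hat b_j$ and $\alpha$ together so
that $m_j\ge0$. Put $u_\pm=w_j+2\nu_j\pm2m_j$. By Eq.~\eqref{eq:csi},
$u_+u_-\ge w_j^2$. Let
\begin{align}
  \hat H=(\alpha+\hat b_j)^\dagger(\alpha+\hat b_j),\qquad
  \hat T=\beta^*\hat b_j-\beta\hat b_j^\dagger,
\end{align}
with $\beta$ complex. Expanding
$\|(\hat H-\av{\hat H}+\hat T)\psi_j\|^2\ge0$ gives a number-phase
uncertainty relation (compare~\cite{Carruthers1968}),
\begin{align}
  \var\hat H\ge2w_j\re(\beta^*\alpha)
  -u_-(\re\beta)^2-u_+(\im\beta)^2 .
\end{align}
We maximize over $\beta$ and insert the result into
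\begin{align}
  V_j=\var\hat H+\av{\hat H}^2-w_j\av{\hat H}-|\alpha^2+m_j|^2,
\end{align}
where $\av{\hat H}=|\alpha|^2+\nu_j$. With $\phi(u)=u+w_j^2/u-2w_j\ge0$
this gives
\begin{align}
  V_j\ge{}&(\re\alpha)^2\phi(u_-)+(\im\alpha)^2\phi(u_+)\nonumber\\
  &+\nu_j^2-m_j^2-w_j\nu_j .\label{eq:Vraw}
\end{align}

We measure the squeezing of the block by
\begin{align}
  s_j=\max(|m_j|-\nu_j,0),\qquad t_j=\frac{s_j^2}{w_j-2s_j}.
\end{align}
Equation~\eqref{eq:csi} implies $s_j<w_j/2$ and
$e_j\equiv\nu_j-t_j\ge0$. Also $s_j^2\le w_jt_j$.

If $s_j>0$, then $u_-=w_j-2s_j$ and $\phi(u_-)=4t_j$. The function
$\phi$ is invariant under $u\to w_j^2/u$ and increases for $u>w_j$, so
$u_+\ge w_j^2/u_-$ gives $\phi(u_+)\ge4t_j$. If $s_j=0$, the bounds
$\phi(u_\pm)\ge4t_j$ are trivial. Moreover,
\begin{align}
  m_j^2-\nu_j^2&\le s_j^2+2s_j\nu_j=w_jt_j+2s_je_j\nonumber\\
  &\le2w_jt_j+e_j^2 .
\end{align}
We insert these estimates into Eq.~\eqref{eq:Vraw}, use $w_j\le f$ and
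$e_j\le\nu_1$, and sum. With $t=\sum_{j>1}t_j\le\nu'$,
\begin{align}
  \sum_{j>1}V_j\ge(4|\alpha|^2-2f)\,t-f\nu'-\nu_1(\nu'-t).
  \label{eq:Vsum}
\end{align}
Finally, $s_j\le\sqrt{w_jt_j}$ and $\sum_jw_j\le1$ imply
\begin{align}
  |m'|\le\nu'+\sum_{j>1}s_j\le\nu'+\sqrt t .\label{eq:mt}
\end{align}

\subsection{Low-efficiency bound}

Define $z=n-y-2\nu'$. Let $q_+(z)=q(z)$ for $z\ge f$ and $q_+(z)=0$
otherwise. We first show that
\begin{align}
  G\ge y^2+\tau q_+(z)+2\nu'^2-\tau f\nu'.\label{eq:master}
\end{align}
For $z\le f$ this follows from $G\ge y^2+2\nu\nu'$.

Let $z>f$. The two bounds in Eq.~\eqref{eq:C}, averaged with weights
$\tau t/\nu'$ and $1-\tau t/\nu'$, give
\begin{align}
  C\ge4\tau\nu_1t+2\nu(\nu'-\tau t),
\end{align}
which also holds when $\nu'=t=0$. Since $V_j\ge0$,
Eq.~\eqref{eq:Vsum} remains true with its right-hand side multiplied
by $\tau$. We add the two bounds and drop the nonnegative term
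$2\nu_1(\nu'-\tau t)-\tau\nu_1(\nu'-t)$:
\begin{align}
  G\ge y^2+\tau(4n_1-2\nu'-2f)\,t+2\nu'^2-\tau f\nu'.
  \label{eq:almost}
\end{align}
The function $\sqrt{x(x-f)}$ has slope at least one for $x>f$, and
$n_1-z=y+\nu'$. Equations~\eqref{eq:y1} and~\eqref{eq:mt} therefore
give
\begin{align}
  \sqrt t\ge\sqrt{n_1(n_1-f)}-y-\nu'\ge\sqrt{z(z-f)} .
\end{align}
Also $4n_1-2\nu'-2f\ge4z-2f>0$. Hence Eq.~\eqref{eq:almost} implies
Eq.~\eqref{eq:master}.

The function $q_+$ is convex, so
$\tau q_+(z)\ge\tau q(n_0)+\lambda(z-n_0)$ for $n_0\ge f$. Thus
\begin{align}
  G\ge{}&\tau q(n_0)+\lambda(n-n_0)+(y^2-\lambda y)\nonumber\\
  &+\bigl[2\nu'^2-(2\lambda+\tau f)\nu'\bigr].
\end{align}
Minimizing the two quadratics over $y$ and $\nu'$ yields
Eq.~\eqref{eq:linear}. It is linear in $n$ and $G$, so it holds for
mixtures as well.

\section{Spin moments}\label{app:moments}

For uniform coupling, $[\hat A,\hat A^\dagger]=\hat Z$ and
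$[\hat A,\hat Z]=-2\hat A/N$. The average over the three phases keeps
only those terms of $\hat X_\theta^2$ and $\hat X_\theta^4$ with
equally many factors $\hat A$ and $\hat A^\dagger$. Thus $M_2=2n+Z$,
which is Eq.~\eqref{eq:nmeas}.

Put $Q=\av{\hat A^\dagger\hat Z\hat A}$. Besides $G$ itself, the
orderings that enter $M_4$ are
\begin{align*}
  \av{\hat A^\dagger\hat A\hat A^\dagger\hat A}&=G+Q,\\
  \av{\hat A^\dagger\hat A^2\hat A^\dagger}
  &=\av{\hat A\hat A^{\dagger2}\hat A}=G+2Q-2n/N,\\
  \av{\hat A\hat A^\dagger\hat A\hat A^\dagger}
  &=G+3Q+\av{\hat Z^2}-4n/N,\\
  \av{\hat A^2\hat A^{\dagger2}}&=G+4Q+2\av{\hat Z^2}-(8n+2Z)/N .
\end{align*}
The six terms add up to
\begin{align}
  M_4=6G+12Q+3\av{\hat Z^2}-(16n+2Z)/N .
\end{align}
We write $Q=Zn+2n/N+D$, with
$D=\av{\hat A^\dagger\hat A(\hat Z-Z)}$, and find
\begin{align}
  6G={}&M_4-6ZM_2+3Z^2-3(\Delta Z)^2\nonumber\\
  &-12D-(8n-2Z)/N .
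\end{align}
Since $\hat Z\le1$, we have
$\av{(\hat A^\dagger\hat A)^2}=G+Q\le G+n$. Hence
$|D|\le\Delta Z\sqrt{G+n}$, and Eq.~\eqref{eq:Gmeas} follows.

\end{document}
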